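\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{observ}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{prob}[thr]{Problem}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\rp{\operatorname{rank}_+}

\begin{document}

\title[Irrationality in nonnegative rank four]{Irrational factorizations of matrices \\ with nonnegative rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a nonnegative rational matrix. Its nonnegative ranks over the reals and
over the rationals are known to agree if the former is at most three, and they can
differ if it is five or more. We settle the remaining case, which solves a problem of
Shitov, by giving a $5$-by-$5$ integer matrix whose nonnegative rank is four over the
reals and five over the rationals. This is the smallest possible counterexample to the
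Cohen--Rothblum problem. We also prove that every real quadratic or cubic number field
is needed to factor some rational matrix of nonnegative rank four.
\end{abstract}

\maketitle

\section{Introduction}

Cohen and Rothblum~\cite{CR} asked in 1993 whether an optimal nonnegative factorization
of a rational matrix can always be chosen rational. The answer is yes for matrices of
nonnegative rank at most three~\cite{CR,KRS} and no from nonnegative rank five
on~\cite{CKMSW}. The case of four was posed as an open problem in~\cite{ShField}. In this
paper we solve it with the matrix
\begin{equation}\label{eqmain}
\begin{pmatrix}
11&7&1&0&23\\
0&11&7&1&53\\
1&0&11&7&23\\
7&1&0&11&53\\
53&23&53&23&124
\end{pmatrix},
\end{equation}
which is a sum of four nonnegative rank-one matrices over a subfield of $\R$ if and only
if that subfield contains $\sqrt5$. We show that cubic irrationalities occur in nonnegative
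rank four as well, and we determine all sizes and nonnegative ranks for which the question
of Cohen and Rothblum has a positive answer. The proofs can be checked by hand.

\section{Preliminaries}

All ground fields in this paper are subfields of $\R$. We write $I$ for an identity matrix
and $e_j$ for its $j$th column. A matrix is called \textit{nonnegative} (or
\textit{positive}) if all its entries are. A \textit{nonnegative factorization of size $k$}
of an $m$-by-$n$ matrix $A$ over a field $F$ is an equality $A=BC$ in which
$B\in F^{m\times k}$ and $C\in F^{k\times n}$ are nonnegative. The smallest such $k$ is the
\textit{nonnegative rank} of $A$ over $F$, denoted by $\rp(A,F)$. Every nonnegative
$A\in F^{m\times n}$ satisfies
\begin{equation}\label{eqtrivial}
\operatorname{rank}A\leqslant\rp(A,\R)\leqslant\rp(A,F)\leqslant\min\{m,n\}.
\end{equation}

The first example showing that the field matters is due to Shitov~\cite{ShField}. In the
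final version of that paper, the matrix has rank and real nonnegative rank five, and it is
defined over a number field of degree $16$. Rational examples were found independently by
Chistikov, Kiefer, Maru\v{s}i\'{c}, Shirmohammadi and Worrell~\cite{CKMSW} and by
Shitov~\cite{ShII}. The former is a $6$-by-$11$ matrix of rank four and real nonnegative
rank five, and the latter is a $21$-by-$21$ matrix that has a factorization of size $19$
over $\R$ but not over $\Q$. Factorizations of size four, and the corresponding problem of
nesting a tetrahedron between two polytopes, were studied by Krone and Kubjas~\cite{KK} and
by Abrahamsen and Rote~\cite{Rote}, but the following question remained open.

\begin{prob}\cite[Section~5]{ShField}\label{probfour}
Is there a real matrix $A$ such that $\rp(A,\R)=4$ and $\rp(A,F)=5$, where $F$ is the field
generated by the entries of $A$?
\end{prob}

The same section of~\cite{ShField} asks for a rational matrix with
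$\operatorname{rank}A=\rp(A,\R)<\rp(A,\Q)$. It also asks for an example of this kind that
separates $\Q$ from $\Q(\sqrt[p]{2})$, and it names $p=3$ as a case that was out of reach.

In Section~3 we solve Problem~\ref{probfour} with $F=\Q$. In Section~4 we construct positive
matrices of rank four that require a prescribed quadratic or cubic extension, such as
$\Q(\sqrt[3]{2})$. In Section~5 we show that neither the size nor the nonnegative rank
of~\eqref{eqmain} can be reduced.

\section{Proof of the result}

We begin with two facts on factorizations whose size equals the rank.

\begin{observ}\label{obsspace}
Let $A=BC=B'C'$ be two factorizations of size $k=\operatorname{rank}A$, not necessarily
nonnegative. Then $B'=BY$ and $C'=Y^{-1}C$ for an invertible matrix $Y$.
\end{observ}

\begin{proof}
The columns of $B$ and those of $B'$ are two bases of the column space of $A$.
\end{proof}

\begin{lem}\label{lemhall}
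Let $B$ and $C$ be nonnegative $n$-by-$n$ matrices. Assume that every diagonal entry of
$BC$ is greater than the sum of the other entries in its row. Then one can apply the same
permutation to the columns of $B$ and to the rows of $C$ so that $B_{kk}C_{kk}>0$ for all $k$.
\end{lem}

\begin{proof}
Take a nonempty set $P\subset\{1,\ldots,n\}$, and let $Q$ be the set of all $k$ such that
$B_{ik}C_{ki}>0$ for some $i\in P$. The matrix
$\bigl(\sum_{k\in Q}B_{ik}C_{kj}\bigr)_{i,j\in P}$ has the same diagonal as the corresponding
submatrix of $BC$, and its other entries lie between zero and those of $BC$. So it is
strictly diagonally dominant and hence nonsingular, which gives $|Q|\geqslant|P|$. It remains
to apply Hall's marriage theorem.
\end{proof}

Let us describe the construction. Take real numbers $\beta>\gamma>0$ and $\tau$, put
$s=\beta+\gamma$ and $p=\beta\gamma$, and assume that
\begin{equation}\label{eqparam}
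s+p<1,\qquad p/s<\tau\leqslant\gamma.
\end{equation}
In the rest of this section, the indices of $4$-by-$4$ matrices are taken modulo $4$. Let $Z$
be the $4$-by-$4$ permutation matrix with ones at the positions $(k,k+1)$. We define
$$M=I+sZ+pZ^2,\qquad \rho=(1,-\tau,1,-\tau),\qquad \kappa=(-\tau,1,-\tau,1)^\top,$$
and we consider the $5$-by-$5$ matrix
$$A(s,p,\tau)=\begin{pmatrix}I\\ \rho\end{pmatrix}M\begin{pmatrix}I&\kappa\end{pmatrix}.$$
Since $M$ is strictly diagonally dominant, $A(s,p,\tau)$ has rank four.

\begin{lem}\label{lemexist}
The matrix $A(s,p,\tau)$ has a nonnegative factorization of size four over
$\Q(\beta,\gamma,\tau)$. In particular, it is nonnegative.
\end{lem}

\begin{proof}
We have $M=(I+\beta Z)(I+\gamma Z)$. The entries of $\rho(I+\beta Z)$ are $1-\beta\tau$ and
$\beta-\tau$, and those of $(I+\gamma Z)\kappa$ are $\gamma-\tau$ and $1-\gamma\tau$. These
numbers are nonnegative because $0<\tau\leqslant\gamma<\beta<1$.
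\end{proof}

The main step is the converse.

\begin{lem}\label{lemforce}
Let $F$ be a field containing $s$, $p$ and $\tau$. If $A(s,p,\tau)$ has a nonnegative
factorization of size four over $F$, then $\beta,\gamma\in F$.
\end{lem}

\begin{proof}
1. Let $B$ consist of the first four rows of the left factor, and let $C$ consist of the
first four columns of the right factor. Then $BC=M$. By Observation~\ref{obsspace}, the
remaining row and column are $\rho B$ and $C\kappa$, so these two vectors are nonnegative.
Using Lemma~\ref{lemhall} and rescaling over $F$, we can assume that $B_{kk}=1$ and
$C_{kk}>0$ for all $k$. We write
$$d_k=C_{kk},\qquad x_k=B_{k-1,k},\qquad y_k=C_{k,k+1}.$$

2. Since $M_{i,i-1}=0$, we have $B_{ik}C_{k,i-1}=0$ for all $i$ and $k$. The four possible
values of $i-k$ give
\begin{equation}\label{eqzeros}
C_{k,k-1}=0,\qquad B_{k+1,k}=0,\qquad B_{k+2,k}\,y_k=0,\qquad x_k\,C_{k,k+2}=0.
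\end{equation}
Computing the entries $(k,k+1)$ and $(k-1,k+1)$ of $BC$, we now get
\begin{equation}\label{eqentries}
y_k+d_{k+1}x_{k+1}=s,\qquad x_ky_k\leqslant p.
\end{equation}

3. Let us show that all the $x_k$ and $y_k$ are positive. If $k$ is even, then
$$0\leqslant(\rho B)_k=x_k-\tau-\tau B_{k+2,k},$$
so $x_k\geqslant\tau$. By~\eqref{eqparam} and~\eqref{eqentries}, this implies
$y_k\leqslant p/\tau<s$ and hence $x_{k+1}>0$. If $k$ is odd, then
$$0\leqslant(C\kappa)_k=y_k-\tau d_k-\tau C_{k,k+2},$$
so $y_k\geqslant\tau d_k>0$. This implies $d_kx_k\leqslant p/\tau<s$ and hence $y_{k-1}>0$.

4. By Step~3 and~\eqref{eqzeros}, we have $B_{k+2,k}=C_{k,k+2}=0$ for all $k$. The equality
$BC=M$ now reads $d_k=1$, $y_k+x_{k+1}=s$, $x_ky_k=p$, and therefore
$$x_{k+1}=s-p/x_k.$$
The function $x\mapsto s-p/x$ is increasing for $x>0$, so the sequence $x_1,x_2,\ldots$ is
monotone. Being periodic, it is constant. Thus the element $x_1\in F$ is a root of
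$z^2-sz+p=(z-\beta)(z-\gamma)$, and the other root $s-x_1$ lies in $F$ as well.
\end{proof}

The factors $I+\beta Z$ and $I+\gamma Z$ are cyclic bidiagonal matrices, whose products and
refactorizations are familiar from the theory of whirls in loop groups~\cite{LP}. A
quadratic irrationality also comes from a closing condition in~\cite{CKMSW}, where the
condition concerns nested triangles.

We can now solve Problem~\ref{probfour}.

\begin{thr}\label{thrmain}
The nonnegative rank of the matrix~\eqref{eqmain} over a field $F$ is four if $\sqrt5\in F$
and five otherwise. In particular, it is four over $\R$ and five over $\Q$.
\end{thr}

\begin{proof}
Take $\beta=(7+\sqrt5)/22$, $\gamma=(7-\sqrt5)/22$ and $\tau=1/5$. Then $s=7/11$ and $p=1/11$,
and~\eqref{eqparam} holds because $8/11<1$ and $1/7<1/5<\gamma$. The matrix~\eqref{eqmain} is
obtained from $11\,A(s,p,\tau)$ by multiplying the last row and then the last column by $5$,
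and these operations preserve the nonnegative rank over any field. The result follows from
Lemmas~\ref{lemexist} and~\ref{lemforce} and the inequalities~\eqref{eqtrivial}.
\end{proof}

The same construction works for every quadratic extension.

\begin{thr}\label{thrquad}
Let $E\subset K$ be fields with $[K:E]=2$. There is a nonnegative matrix $A\in E^{5\times5}$
such that, for every field $F\supset E$, the value of $\rp(A,F)$ is four if $K\subset F$ and
five otherwise.
\end{thr}

\begin{proof}
Write $K=E(\delta)$ with $\delta^2\in E$. Multiplying $\delta$ by a rational number, we can
assume that $1<\delta<2$. Take $\beta=(4+\delta)/10$, $\gamma=(4-\delta)/10$ and $\tau=1/5$.
Then $s=4/5$ and $p=(16-\delta^2)/100<3/20$ belong to $E$, and~\eqref{eqparam} holds. So
Lemmas~\ref{lemexist} and~\ref{lemforce} apply to $A=A(s,p,\tau)$.
\end{proof}

\section{Positive matrices and cubic extensions}

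The argument above depends on the zeros of $M$, and it produces only square roots. To remove
both restrictions, we use the infinitesimal rigidity of Krone and Kubjas~\cite{KK}. Let us
call a pair of nonnegative matrices $B\in\R^{m\times4}$, $C\in\R^{4\times n}$ \textit{rigid} if
$X=0$ is the only $4$-by-$4$ matrix with zero diagonal such that
\begin{equation}\label{eqrigid}
(BX)_{ij}\geqslant0\ \text{ whenever }B_{ij}=0,\qquad
(XC)_{ij}\leqslant0\ \text{ whenever }C_{ij}=0.
\end{equation}

\begin{observ}\label{obsopen}
If $(B,C)$ is rigid, then so is every sufficiently close pair with zeros at the same positions.
\end{observ}

\begin{proof}
Such a pair is nonnegative. If a sequence of such pairs converges to $(B,C)$, and each of them
has a solution of~\eqref{eqrigid} with zero diagonal and norm one, then any limit point of
these solutions is a solution for $(B,C)$.
\end{proof}

Krone and Kubjas show that a rigid factorization becomes unique after suitable positive rows
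and columns are appended. We need to keep track of the field, so we give a proof. Appending
rational approximations of an irrational factor is an idea used in~\cite{CKMSW}
and~\cite{ShField}.

\begin{lem}\label{lemunique}
Let $U\in\R^{m\times4}$ and $V\in\R^{4\times n}$, and let $N$ be an invertible matrix such
that $(UN,N^{-1}V)$ is rigid. Then one can append four rational rows to $U$ and four rational
columns to $V$ so that the resulting matrices $U'$, $V'$ have rank four and satisfy the
following conditions.

(1) The new rows of $U'N$ and the new columns of $N^{-1}V'$ are positive.

(2) In every real nonnegative factorization of $U'V'$ of size four, the left factor equals
$U'N$ up to a permutation and a positive scaling of its columns.
\end{lem}

\begin{proof}
Choose invertible rational $4$-by-$4$ matrices $U_l$, $V_l$ such that $U_lN$ and $N^{-1}V_l$
are positive and tend to $I$ as $l\to\infty$. Appending $U_l$ to $U$ and $V_l$ to $V$, we get
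matrices $U'_l$, $V'_l$ of rank four that satisfy~(1). Assume that~(2) fails for every $l$. By
Observation~\ref{obsspace}, there is then an invertible matrix $Y_l$ such that $U'_lNY_l$ and
$Y_l^{-1}N^{-1}V'_l$ are nonnegative, and $Y_l$ is not obtained from $I$ by a permutation and a
positive scaling of columns.

The matrices $P_l=U_lNY_l$ and $Q_l=Y_l^{-1}N^{-1}V_l$ are nonnegative and invertible, and
$P_lQ_l\to I$. We scale the columns of $Y_l$ so that every column of $P_l$ sums to one. Then
$Q_l$ has the same column sums as $P_lQ_l$, so both sequences are bounded. Passing to a
subsequence, we get nonnegative limits $P$ and $Q$ with $PQ=I$. A nonnegative matrix with a
nonnegative inverse is monomial, so $P$ is a permutation matrix. Also, $Y_l\to P$.

After permuting and rescaling the columns again, we have $Y_l=I+X_l$, where $X_l$ is a nonzero
matrix with zero diagonal and $X_l\to0$. Note that $Y_l^{-1}=I-X_l+O(\|X_l\|^2)$. Since $UNY_l$
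and $Y_l^{-1}N^{-1}V$ are nonnegative, every limit point of $X_l/\|X_l\|$
satisfies~\eqref{eqrigid} for the pair $(UN,N^{-1}V)$. This contradicts rigidity.
\end{proof}

We are going to apply this lemma with $N=I+\theta G$, where $\theta$ generates the required
extension. The construction uses the matrices
$$G=\begin{pmatrix}1&-1&-1&-5\\-1&1&3&3\\1&-1&7&-1\\-1&1&-1&-5\end{pmatrix},\qquad
S=\begin{pmatrix}0&8&28&12\\18&0&13&25\\19&4&0&15\\1&12&11&0\end{pmatrix}$$
and the row vector $w=(1,-1,1,-1)$. We denote by $s_i$ the transpose of the $i$th row of $S$.
One checks directly that
\begin{equation}\label{eqstress}
ws_3=ws_4=0,\qquad \sum_{i=1}^4S_{ij}G_{ij}=0\quad\text{for every }j.
\end{equation}
Let $z$ be a variable, and put
$$D=(1+4z)(1-36z^2),\qquad f_0=96\,z(1+2z)^2.$$
For $a\in\R^4$, we denote by $\Phi_i(a)$ the $i$th coordinate of the vector
$D\cdot(I+zG)^{-1}a$.

\begin{lem}\label{lemphi}
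(1) If $i\in\{3,4\}$ and $a_i=wa=0$, then $\Phi_i(a)=0$.

(2) The maps $\Phi_1$ and $\Phi_2$ are linear bijections, defined over $\Q$, from $\R^4$ onto
the space of polynomials of degree at most three.

(3) We have $\Phi_1(s_1)=f_0$ and $\Phi_2(s_2)=-f_0$.
\end{lem}

\begin{proof}
We have $wG=4w$, and the rows of $G$ are
$$w-2e_3^\top-4e_4^\top,\qquad -w+4e_3^\top+2e_4^\top,\qquad w+6e_3^\top,\qquad -w-6e_4^\top.$$
So the solution of $(I+zG)x=a$ satisfies
$$wx=\frac{wa}{1+4z},\qquad x_3=\frac{a_3-z\,wx}{1+6z},\qquad x_4=\frac{a_4+z\,wx}{1-6z},$$
which proves~(1). Substituting these expressions into $x_1=a_1-z(wx-2x_3-4x_4)$ and
$x_2=a_2+z(wx-4x_3-2x_4)$, we get
\begin{align*}
\Phi_1(a)&=a_1D+z(1+4z)\bigl(2a_3(1-6z)+4a_4(1+6z)\bigr)-z(1-2z-72z^2)\,wa,\\
\Phi_2(a)&=a_2D-z(1+4z)\bigl(4a_3(1-6z)+2a_4(1+6z)\bigr)+z(1+2z-72z^2)\,wa.
\end{align*}
Assume that $\Phi_i(a)=0$ with $i\in\{1,2\}$. Setting $z=0$ gives $a_i=0$, setting $z=-1/4$
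gives $wa=0$, and then setting $z=\pm1/6$ gives $a_3=a_4=0$. So $a=0$, and~(2) follows.
Finally, $ws_1=8$ and $ws_2=6$, so
\begin{align*}
\Phi_1(s_1)&=z(1+4z)(104-48z)-8z(1-2z-72z^2)=f_0,\\
\Phi_2(s_2)&=-z(1+4z)(102-12z)+6z(1+2z-72z^2)=-f_0.\qedhere
\end{align*}
\end{proof}

For every $j$, let $L_j$ be the two-dimensional space of row vectors $u$ with $ue_j=uGe_j=0$.
By~\eqref{eqstress}, it contains the transpose of the $j$th column of $S$. We write this vector
as a sum of two linearly independent rational vectors of $L_j$, both so close to half of it
that all their coordinates except the $j$th are positive. The eight vectors obtained are the
rows of a matrix $U\in\Q^{8\times4}$.

Similarly, for $i\in\{3,4\}$, we write $s_i$ as a sum of two linearly independent rational
vectors $a$ that satisfy $a_i=wa=0$ and have all other coordinates positive. For a polynomial
$f$ of degree at most three, let $V(f)$ be the $4$-by-$6$ matrix whose columns are
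$\Phi_1^{-1}(f)$, $\Phi_2^{-1}(-f)$ and these four vectors. By Lemma~\ref{lemphi}, the first two
columns of $V(f_0)$ are $s_1$ and $s_2$. So every row of $U$ and every column of $V(f_0)$ has
one zero entry and three positive entries.

\begin{lem}\label{lemrigid}
The pair $(U,V(f_0))$ is rigid.
\end{lem}

\begin{proof}
Let $X$ have zero diagonal and satisfy~\eqref{eqrigid}. The eight inequalities that come from
$U$ add up to $\sum_{i,j}S_{ij}X_{ij}\geqslant0$, and the six that come from $V(f_0)$ add up to
$\sum_{i,j}S_{ij}X_{ij}\leqslant0$. Hence all fourteen hold with equality.

In particular, the $j$th column of $X$ is annihilated by $L_j$, so it lies in the span of $e_j$
and $Ge_j$. Thus there are numbers $\lambda_j$ such that $X_{ij}=\lambda_jG_{ij}$ for $i\neq j$.
In the same way, for $i\in\{3,4\}$, the $i$th row of $X$ lies in the span of $e_i^\top$ and $w$.
Off the diagonal, the $i$th row of $G$ agrees with $\pm w$, so
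$\lambda_1=\lambda_2=\lambda_4$ and $\lambda_1=\lambda_2=\lambda_3$. Now the equality
$0=(Xs_1)_1=-96\lambda_1$ shows that $X=0$.
\end{proof}

We can now prove the main result of this section.

\begin{thr}\label{thrcubic}
Let $E\subset K$ be fields with $[K:E]\in\{2,3\}$. There is a positive matrix
$A\in E^{12\times10}$ of rank four such that, for every field $F\supset E$, one has
$\rp(A,F)=4$ if and only if $K\subset F$. In particular, there is a positive rational matrix
with
$$4=\operatorname{rank}A=\rp\bigl(A,\Q(\sqrt[3]{2})\bigr)<\rp(A,\Q).$$
\end{thr}

\begin{proof}
1. The embeddings of $K$ into $\mathbb{C}$ that fix $E$ identify $K\otimes_E\R$ with $\R^2$,
$\R^3$ or $\R\times\mathbb{C}$, where the first coordinate comes from the inclusion
$K\subset\R$. An $E$-basis of $K$ is an $\R$-basis of this space, so $K$ is dense in it.
Therefore we can choose $\theta\in K$ arbitrarily close to $0$ whose images under the other
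embeddings are arbitrarily close to $-1/2$. Then $\theta\notin E$, and so $K=E(\theta)$.

Let $g$ be the monic minimal polynomial of $\theta$ over $E$. We put $f=384\,g$ in the cubic
case and $f=384\,(z+1/2)\,g$ in the quadratic case. Then $f\in E[z]$ vanishes at $\theta$, and
it is arbitrarily close to $f_0=384\,z(z+1/2)^2$.

2. Put $N=I+\theta G$ and $V=V(f)$. By Lemma~\ref{lemphi}, the entries of $V$ lie in $E$. The
pair $(UN,N^{-1}V)$ is arbitrarily close to $(U,V(f_0))$, and we claim that it retains all the
zeros of the latter. Indeed, a row $u\in L_j$ satisfies $uNe_j=0$. If a column of $V(f_0)$ has
its zero at position $i$, and $a$ is the corresponding column of $V$, then $\Phi_i(a)$ is one of
$f$, $-f$ and $0$. So $(N^{-1}a)_i=\Phi_i(a)(\theta)/D(\theta)=0$. By Lemma~\ref{lemrigid} and
Observation~\ref{obsopen}, we can fix $\theta$ so that $(UN,N^{-1}V)$ is rigid.

3. Take $U'$ and $V'$ as in Lemma~\ref{lemunique}, and let $A=U'V'\in E^{12\times10}$. This
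matrix has rank four, and $A=(U'N)(N^{-1}V')$ is a nonnegative factorization of size four over
$K$. Every row of the left factor and every column of the right factor has at least three
positive entries out of four, so $A$ is positive.

Conversely, assume that $A$ has a nonnegative factorization of size four over a field
$F\supset E$. By Lemma~\ref{lemunique}, we have $c\,U'Ne_1\in F^{12}$ for some $c>0$. Since $U'$
has a left inverse over $E$, the vector $cNe_1=c\,(1+\theta,-\theta,\theta,-\theta)^\top$ belongs
to $F^4$. Hence $c$ and $c\theta$ lie in $F$, and so $K=E(\theta)\subset F$.
\end{proof}

\section{Optimality of the result}

To see that there are no smaller counterexamples, we recall the known positive result. It is
due to Cohen and Rothblum for nonnegative rank at most two, and to Kubjas, Robeva and Sturmfels
for nonnegative rank three.

\begin{thr}\cite{CR}, \cite[Corollary~4.6]{KRS}\label{thrthree}
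If $A$ is a nonnegative rational matrix with $\rp(A,\R)\leqslant3$, then
$\rp(A,\Q)=\rp(A,\R)$.
\end{thr}

We also need the following standard fact.

\begin{observ}\label{obssum}
Over any field, the nonnegative rank of a block-diagonal matrix is the sum of the nonnegative
ranks of its diagonal blocks.
\end{observ}

\begin{proof}
The support of a nonnegative rank-one summand is a product of a set of rows and a set of
columns, so it lies inside a single diagonal block.
\end{proof}

This gives the answer to the question of Cohen and Rothblum for every size and every
nonnegative rank.

\begin{thr}\label{thrall}
Let $1\leqslant r\leqslant\min\{m,n\}$. The following statements are equivalent.

(1) Every nonnegative $A\in\Q^{m\times n}$ with $\rp(A,\R)=r$ satisfies $\rp(A,\Q)=r$.

(2) Either $r\leqslant3$ or $r=\min\{m,n\}$.

\noindent In particular, a rational matrix whose real and rational nonnegative ranks differ has
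at least five rows, at least five columns, and real nonnegative rank at least four. The
matrix~\eqref{eqmain} attains all three bounds.
\end{thr}

\begin{proof}
Theorem~\ref{thrthree} and the inequalities~\eqref{eqtrivial} show that~(2) implies~(1). If
$4\leqslant r<\min\{m,n\}$, take the direct sum of the matrix~\eqref{eqmain} and the identity
matrix of order $r-4$, and complete it with zero rows and columns to an $m$-by-$n$ matrix. By
Theorem~\ref{thrmain} and Observation~\ref{obssum}, its nonnegative rank is $r$ over $\R$ and
$r+1$ over $\Q$.
\end{proof}

\end{document}
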